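\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact temperature dependence of frozen-in density fluctuations in glasses and the compressibility of silica}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compressibility of a glass-forming melt is commonly deduced from the small-angle scattering of the glass with Laberge's formula, in which the frozen-in intensity is a constant. We derive the exact long-wavelength intensity of an elastic glass equilibrated at one temperature and pressure and measured at another. The frozen-in intensity changes already at first order in $T-T_f$. One contribution comes from frozen-in stresses and is fixed by the sound velocities. The remainder comes from fluctuations of the thermal expansion and obeys a sharp macroscopic lower bound. In silica the first contribution gives a drift of 2.4 to 2.6\% with no adjustable parameter, where an unexplained drift of 2 to 5\% has been observed. We correct the isothermal and relaxational compressibilities of silica. If hot compression does not lower the thermal expansion, the formula also gives an upper bound on the compressibility that needs no intensity calibration.
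\end{abstract}

\maketitle

\section{Introduction}

A glass inherits most of its density fluctuations from the liquid in which it was last in equilibrium, at the fictive temperature $T_f$. These fluctuations cause the Rayleigh loss of optical fibers. They also offer one of the few ways to measure the isothermal compressibility $\chi_T^0$ of a melt as viscous as silica.

Levelut \emph{et al.}\cite{Levelut} followed the small-angle x-ray scattering (SAXS) of silica as a function of both $T$ and $T_f$, and extracted $\chi_T^0(T_f)$ with the formula of Laberge \emph{et al.}\cite{Laberge} In that formula the frozen-in intensity does not depend on the measuring temperature. Yet in all five of their samples it decreased slightly on heating.

Freezing the structure does not freeze the density field. Each small region of the glass is strained by its neighbors, and the way this misfit is shared changes when the moduli change. The regions also expand by different amounts.

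In this paper we calculate both effects exactly at zero scattering vector. The result replaces Laberge's formula, to which it reduces at $T=T_f$. We then apply it to two published sets of SAXS data on silica. No new measurement is reported.

\section{Theoretical background}

Let $S=I(q=0)/(\sum Z)^2$ be the long-wavelength structure factor per molecule, $\sum Z$ being the number of electrons of a molecule. Let $n$ be the number density. A subscript $f$ denotes the state $(T_f,p_f)$ in which the glass was equilibrated. We use the reduced intensity
\begin{equation}
J=S/(n_fk_B).
\end{equation}
In the equilibrium liquid, $J=T\chi_T^0$.

The glass has isothermal bulk, shear and longitudinal moduli $K$, $G$ and $M=K+4G/3$, all taken at fixed structure. The relaxational compressibility is $\chi^r=\chi_T^0-1/K_f$. In silica, adiabatic and isothermal moduli differ by less than one part in $10^4$.

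Weinberg took the whole intensity to be frozen at the glass transition,\cite{Weinberg} whereas Wendorff and Fischer took it to be proportional to $T$.\cite{Wendorff} Ruland and coworkers added a constant to a phonon term,\cite{Rathje} and Roe and Curro used a similar separation.\cite{Roe} Laberge \emph{et al.}\ gave the constant a value:
\begin{equation}
J=T_f\left[\chi_T^0(T_f)-\frac1{M_f}\right]+\frac{T}{M(T)} .
\label{Lab}
\end{equation}
The phonon term has since been confirmed numerically.\cite{Ikeda} The assumption of a constant frozen-in term remains in use.\cite{Cornet}

A separate line of work has established that glasses carry long-range frozen stresses.\cite{Lemaitre,Maier,Klochko} Continuum theories describe them by random sources in an elastic medium,\cite{Bevzenko,Shimada} following Eshelby.\cite{Eshelby} For polymer gels, Onuki\cite{Onuki} and Panyukov and Rabin\cite{Panyukov} showed that the static scattering depends on both the state of preparation and the state of observation. We borrow these two ideas. To our knowledge, they have not been combined with the equilibrium statistics of the melt to correct Eq.~(\ref{Lab}).

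\section{Previous measurements}

From here on, numerical compressibilities and slopes $dJ/dT$ are in units of $10^{-11}$~Pa$^{-1}$.

Published values of $\chi_T^0$ for silica are widely spread. Light scattering gave $7.3\pm0.6$, $8.5\pm0.3$ and $7.72$,\cite{Laberge,Bucaro,Krol} and one SAXS study gave $10.5$.\cite{Watanabe} Levelut \emph{et al.}\ obtained $6.16\pm0.24$ at $T_f=1373$~K and $5.69\pm0.23$ at $1773$~K by applying Eq.~(\ref{Lab}) point by point.\cite{Levelut}

We need three further results of Ref.~\onlinecite{Levelut}. First, the intensity left after subtraction of the phonon term falls by 2 to 5\% between 300 and 1300~K. The authors describe this fall as systematic but at the limit of their accuracy. Second, straight-line fits of $J(T)$ in the glass have a mean slope of $0.916\pm0.15$. Their intercepts are $5.15\,T_f$ and $4.7\,T_f$ for the two samples above. Third, the Brillouin velocities, in m/s, are
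\begin{align}
V_l&=5788+0.6578\,T-1.844\times10^{-4}\,T^2,\nonumber\\
V_t&=3689+0.2946\,T-1.014\times10^{-4}\,T^2 .
\label{vel}
\end{align}
The uncertainty is about 5~m/s on $V_l$ and 30~m/s on $V_t$.\cite{LeParc}

Br\"uning \emph{et al.}\ measured the SAXS slopes more precisely by scanning the temperature between 400 and 1820~K.\cite{Bruning} They found straight branches on both sides of the transition. In the glass, $(dI/dT)/I(1800\,\mathrm K)$ is $(74\pm2)\times10^{-6}$~K$^{-1}$ for the dry silica GE-124 and $(72\pm2)\times10^{-6}$~K$^{-1}$ for Corning 7980. In the liquid it is $(500\pm6)\times10^{-6}$~K$^{-1}$ for both. For these two glasses, Ref.~\onlinecite{Levelut} lists $T_f=1535$ and 1303~K. It also lists the compressibilities $\chi_L=5.85$ and $6.0$, obtained with Eq.~(\ref{Lab}) from the absolute intensity at room temperature. The calibration error is 4\%.

\section{Frozen-in fluctuations}

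We consider a one-component glass and make three assumptions.

(i) The liquid is in equilibrium at $(T_f,p_f)$, and its configurations are grouped into long-lived basins.\cite{Goldstein} The sample then stays in its basin, while the vibrations equilibrate at the measuring state $(T,p)$. This is the freezing assumption of Laberge \emph{et al.}

(ii) The liquid is isotropic and its instantaneous configurations have a finite correlation length $\xi$. Cells of size $\ell\gg\xi$, with mean volume $V$ and $N=n_fV$ molecules, are independent. Their intensive properties fluctuate by $O(N^{-1/2})$. Neither the distribution of these properties nor the free energy of a cell depends on its shape.

(iii) Within a basin, a cell is an elastic solid, with moduli equal to $K$ and $G$ up to $O(N^{-1/2})$. Adjacent cells remain bonded.

The calculation is exact in the limit $q\ell\to0$ followed by $\ell/\xi\to\infty$. We do not expand in $T-T_f$ or $p-p_f$.

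Call \emph{free} the state that a cell takes, in its basin $a$, when it is cut out and loaded only by the pressure. Let $V_a(T,p)$ be its volume in that state. Three small random quantities describe the cell:
\begin{itemize}
\item $v$ is $\ln V_a(T_f,p_f)$ minus its average;
\item $e$ is the strain tensor of the cell as it sits in the liquid, measured from its free state at $(T_f,p_f)$;
\item $\eta$ is the logarithmic strain tensor of the free state on going from $(T_f,p_f)$ to $(T,p)$, minus its average.
\end{itemize}
We write $e_0$, $\eta_0$ for the traces and $e'$, $\eta'$ for the traceless parts. The pair $X=(v,\eta)$ belongs to the basin and is not changed by an elastic deformation.

\emph{Statistics of the strain.} For intensive quantities we may use the isothermal-isobaric ensemble of a cell of fixed shape. If $\Phi_a$ is the Gibbs energy of the free state, the statistical weight is
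\begin{equation}
\exp\left\{-\frac{1}{k_BT_f}\left[\Phi_a+\frac{VK_f}{2}e_0^2+VG_f\,e'\!:\!e'\right]\right\}.
\label{weight}
\end{equation}
The volume of the cell fluctuates freely. Hence $e_0$ is Gaussian, with variance $k_BT_f/(VK_f)$, and is independent of the basin.

The shear $e'$ is instead fixed by the basin and the cell shape. To find its law, give the cell a small traceless strain $\gamma$. In each basin $e'$ becomes $e'+\gamma$, $X$ is unchanged, and the weight changes according to Eq.~(\ref{weight}). By (ii), the partition function and the joint distribution $\mathcal P(X,e')$ stay the same. Therefore
\begin{equation}
\mathcal P(X,e'+\gamma)=\mathcal P(X,e')
\exp\left[-\frac{VG_f}{k_BT_f}\left(2e'\!:\!\gamma+\gamma\!:\!\gamma\right)\right].
\end{equation}
Setting $e'=0$ shows that $\mathcal P(X,\gamma)=\mathcal P(X,0)\exp(-VG_f\,\gamma\!:\!\gamma/k_BT_f)$. So $e'$ is Gaussian and independent of $X$. Each of its five orthonormal components has variance $k_BT_f/(2VG_f)$. This variance is the known relation between frozen shear stress and shear modulus.\cite{Kriuchevskyi}

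For any isotropically distributed symmetric traceless tensor, $\langle t_{zz}^2\rangle=\frac{2}{15}\langle t\!:\!t\rangle$. Thus $\langle e_{zz}'^{\,2}\rangle=k_BT_f/(3VG_f)$, and
\begin{equation}
V\left\langle\left(e_0-\tfrac32e'_{zz}\right)^2\right\rangle=k_BT_f\Lambda_f,
\qquad \Lambda_f=\frac1{K_f}+\frac{3}{4G_f}.
\label{evar}
\end{equation}

\emph{Statistics of the free volume.} The relative volume fluctuation of the cell in the liquid is $v+e_0$, and $e_0$ is independent of the basin. Differentiating the ensemble average of any basin property $Y$ with respect to the pressure therefore gives
\begin{equation}
\frac{\partial\langle Y\rangle}{\partial p_f}=-\frac{V}{k_BT_f}\langle Yv\rangle .
\end{equation}
Take $Y=\ln V_a(T,p)$, with $T$ and $p$ held fixed. Its fluctuation is $v+\eta_0$, so
\begin{equation}
V\langle v(v+\eta_0)\rangle=k_BT_f\,b,\qquad
b=\frac{\partial\ln n(T,p;T_f,p_f)}{\partial p_f}.
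\end{equation}
The coefficient $b$ is macroscopic. It is the permanent densification per unit of formation pressure, measured at $(T,p)$.

The liquid has density $n(T_f,p_f;T_f,p_f)$. The chain rule then gives $\chi_T^0=1/K_f+b$ at $(T,p)=(T_f,p_f)$, where $\eta=0$. With $\delta=b-\chi^r$ we obtain
\begin{equation}
V\langle v^2\rangle=k_BT_f\,\chi^r,\qquad
V\langle v\eta_0\rangle=k_BT_f\,\delta .
\label{vvar}
\end{equation}
The first relation is classical.\cite{Davies} For $p=p_f$, with $\alpha$ the volume expansion coefficient of the glass,
\begin{equation}
\delta=\int_T^{T_f}\frac{\partial\alpha(T')}{\partial p_f}\,dT' .
\label{delta}
\end{equation}

\emph{Mechanical equilibrium.} Take an instantaneous configuration of the liquid and dilate it uniformly to the mean density of the glass at $(T,p)$. Each cell is now strained from its free state by $e-\eta$. Add the displacement field $\mathbf u$ that brings the sample to mechanical equilibrium. The stress is
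\begin{equation}
\sigma_{ij}=-p\,\delta_{ij}+K\varepsilon_0\,\delta_{ij}+2G\varepsilon'_{ij},
\qquad
\varepsilon_{ij}=e_{ij}-\eta_{ij}+\tfrac12(\partial_iu_j+\partial_ju_i).
\label{stress}
\end{equation}
The omitted terms are products of two fluctuating quantities and are $O(1/N)$. The elastic response is a bounded function of the direction of $\mathbf q$, so it does not amplify them. They vanish relative to the terms kept, as do the corrections of order $\xi/\ell$ from the cell faces.

For a Fourier component with $\mathbf q$ along $z$, force balance requires $\sigma_{zz}(\mathbf q)=0$, that is
\begin{equation}
M\,\partial_zu_z+K(e_0-\eta_0)+2G(e'_{zz}-\eta'_{zz})=0 .
\end{equation}
Define
\begin{equation}
g=\frac{4G}{3M}=\frac{2(1-2\nu)}{3(1-\nu)},
\end{equation}
where $\nu$ is Poisson's ratio. Then $K/M=1-g$ and $2G/M=3g/2$. The frozen-in relative volume fluctuation $x=v+e_0+\partial_zu_z$ becomes
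\begin{equation}
x=\left[v+(1-g)\eta_0\right]+g\left(e_0-\tfrac32e'_{zz}\right)+\tfrac32\,g\,\eta'_{zz}.
\label{x}
\end{equation}

\emph{Intensity.} The cells are independent, so the frozen-in part of $S$ is $N$ times the single-cell variance of the right-hand side of Eq.~(\ref{x}). Its three terms are uncorrelated: $e$ is independent of $X$, and isotropy decouples $\eta'$ from the scalars. The vibrations average to zero in each basin and, by equipartition, add $nk_BT/M$ to $S$.

We insert Eqs.~(\ref{evar}) and (\ref{vvar}) and use the identity $g_f^2\Lambda_f=1/K_f-1/M_f$. This gives the main result:
\begin{equation}
\boxed{\;J=T_f\left[\chi_T^0(T_f)-\frac1{M_f}+E+2(1-g)\delta+Q\right]+\frac{n}{n_f}\frac{T}{M}\;}
\label{main}
\end{equation}
with
\begin{align}
E&=\left(g^2-g_f^2\right)\Lambda_f, \label{E}\\
Q&=\frac{V}{k_BT_f}\left[(1-g)^2\langle\eta_0^2\rangle+\frac{3}{10}\,g^2\langle\eta'\!:\!\eta'\rangle\right].
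\end{align}
The terms $E$, $2(1-g)\delta$ and $Q$ are absent from Eq.~(\ref{Lab}). All three vanish at $(T_f,p_f)$, where we recover the liquid value $J=T_f\chi_T^0$.

Only $Q$ is not macroscopic. The Cauchy--Schwarz inequality applied to Eq.~(\ref{vvar}) gives $Q\ge(1-g)^2\delta^2/\chi^r$, and hence
\begin{equation}
J-\frac{n}{n_f}\frac TM\;\ge\;T_f\left\{g^2\Lambda_f+\frac{[\chi^r+(1-g)\delta]^2}{\chi^r}\right\}.
\label{floor}
\end{equation}
Equality holds if and only if $\eta'=0$ and $\eta_0$ is proportional to $v$. This is the case for a glass described by one scalar order parameter, so the bound is sharp.

Since $\eta=O(T-T_f)$ at fixed pressure, $Q$ is of second order. The slope of the glassy branch at $T_f$ is therefore entirely macroscopic:
\begin{equation}
\frac{dJ}{dT}=\frac{d}{dT}\left(\frac{n}{n_f}\frac TM\right)
+2T_f\left[\frac1{K_f}\frac{dg}{dT}-(1-g_f)\frac{\partial\alpha}{\partial p_f}\right].
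\label{slope}
\end{equation}
Laberge's formula misses the bracket.

\emph{A check.} Equation~(\ref{slope}) can be obtained without the statistics of $e$. A plane density wave deforms each layer at fixed area. Equilibrate such a layer under an extra normal pressure $dp$, freeze it, and bring it to $(T,p_f)$ with its area following the mean expansion.

Its free volume differs from the mean by the fraction $-(\chi^r+\delta)\,dp$. Its lateral strain is $-(1/K_f-\delta)\,dp/3$. At fixed normal stress, a lateral strain $\epsilon$ changes the volume by $3g\epsilon$. Adding the two changes, the fluctuation-response relation gives
\begin{equation}
V\langle x(T)\,x(T_f)\rangle=k_BT_f\left[\chi^r+(1-g)\delta+g/K_f\right].
\end{equation}
Twice the derivative of this expression at $T_f$ is $k_B$ times the last term of Eq.~(\ref{slope}), as required.

\section{Compressibility}

We now apply Eq.~(\ref{main}) to silica, with $\rho=2200$~kg\,m$^{-3}$ and $n=n_f$. Table~\ref{t1} follows from Eq.~(\ref{vel}). Poisson's ratio rises from 0.169 at 300~K to 0.194 at 1300~K, so $E$ is positive and decreases on heating.

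\begin{table}[h]
\begin{tabular}{lccccccc}\hline\hline
$T$ (K)&300&550&800&1050&1300&1373&1773\\\hline
$1/M$&1.276&1.224&1.184&1.154&1.134&1.130&1.119\\
$g$&0.5314&0.5240&0.5174&0.5114&0.5060&0.5046&0.4972\\
$E$, $T_f=1373$ K&0.126&0.090&0.059&0.031&0.007&0&\\
$E$, $T_f=1773$ K&0.158&0.123&0.092&0.064&0.040&&0\\\hline\hline
\end{tabular}
\caption{\label{t1}Elastic quantities of silica. $\Lambda_f$ is 4.519 at 1373~K and 4.474 at 1773~K.}
\end{table}

The error on $E$ comes from $V_t$. A common offset of 30~m/s changes $E$ by about 3\%. Independent errors of that size at $T$ and $T_f$ give $\pm0.05$, which we use as a conservative estimate.

We first keep $E$ alone. Between 300 and 1300~K it falls by 0.119 and 0.118 for the two samples. Their residual intensities, divided by $T_f$, are 5.03 and 4.57. The predicted drift is thus 2.4\% and 2.6\%, to be compared with the observed 2 to 5\%. Equation~(\ref{Lab}) predicts none.

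A least-squares line through the five temperatures from 300 to 1300~K gives a slope of 1.089 for $T/M$. Adding $T_fE$ lowers it to 0.925 for $T_f=1373$~K and 0.880 for 1773~K. The measured mean, $0.916\pm0.15$, lies between these values, although its error alone would not exclude 1.089.

Table~\ref{t2} gives the resulting compressibilities.
\begin{itemize}
\item For the point-by-point values we subtract the mean of $E$ over the same five temperatures, 0.063 and 0.095. Another weighting of the points would change this by at most 0.07.
\item For the intercept values we use the intercepts of the least-squares lines through $T/(T_fM)$ and $E$. These are 0.049 and 0.158 at $T_f=1373$~K, and 0.038 and 0.189 at 1773~K.
\item The last row continues the measured straight line to $T_f$, where $J=T_f\chi_T^0$ whatever $\delta$ and $Q$ may be. It carries the error of the mean slope.
\end{itemize}

\begin{table}[h]
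\begin{tabular}{lcc}\hline\hline
Method&$T_f=1373$ K&$T_f=1773$ K\\\hline
Eq.~(\ref{Lab}), point by point\cite{Levelut}&6.16&5.69\\
Eq.~(\ref{Lab}), intercept&6.23&5.78\\
Eq.~(\ref{main}) with $\delta=Q=0$, point by point&6.10&5.59\\
Eq.~(\ref{main}) with $\delta=Q=0$, intercept&6.07&5.59\\
Continuation to $T_f$&6.07&5.62\\\hline\hline
\end{tabular}
\caption{\label{t2}Isothermal compressibility from the data of Ref.~\onlinecite{Levelut}.}
\end{table}

The last three rows agree within 0.03. With the error bars of Ref.~\onlinecite{Levelut}, we obtain
\begin{align}
T_f=1373\ \mathrm K:&\quad \chi_T^0=6.08\pm0.24,\quad \chi^r=3.80\pm0.25,\nonumber\\
T_f=1773\ \mathrm K:&\quad \chi_T^0=5.60\pm0.23,\quad \chi^r=3.38\pm0.22 .
\end{align}

The scanning data\cite{Bruning} give a sharper test. Let $d=1-I(T)/I(T_f)$, with $I(T_f)$ taken on the continued glassy branch. This ratio does not depend on the intensity calibration. Equation~(\ref{main}) becomes
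\begin{equation}
d\,\chi_T^0=P-E-2(1-g)\delta-Q,\qquad P=\frac1{M_f}-\frac{T}{T_fM}.
\label{ratio}
\end{equation}
We take $T=400$~K, where $1/M=1.254$ and $g=0.5284$. For GE-124,
\[
d=\frac{74\times10^{-6}\,(1535-400)}{1-500\times10^{-6}\,(1800-1535)}=0.0968 .
\]
Table~\ref{t3} collects the values for both glasses. We use Eq.~(\ref{vel}) for both, since OH content shifts the velocities only slightly and hardly alters their temperature dependence.\cite{LeParc}

\begin{table}[h]
\begin{tabular}{lcc}\hline\hline
&GE-124&Corning 7980\\\hline
$T_f$ (K)&1535&1303\\
$1/M_f$&1.123&1.134\\
$g_f$&0.5014&0.5060\\
$d$&$0.0968\pm0.0026$&$0.0865\pm0.0024$\\
$P$&0.796&0.749\\
$E$&0.124&0.105\\
$P-d\chi_L$&$0.230\pm0.027$&$0.230\pm0.025$\\
$P/d$&8.2&8.7\\
$(P-E)/d$&6.9&7.4\\\hline\hline
\end{tabular}
\caption{\label{t3}Analysis of the slopes of Ref.~\onlinecite{Bruning}. Equation~(\ref{Lab}) requires $P-d\chi_L=0$.}
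\end{table}

In both glasses, Laberge's formula fails by more than eight times the error propagated from the slope and the calibration. To estimate the missing terms, let $R=E+2(1-g)\delta+Q$. Neglecting the change of $R$ between room temperature and 400~K, we have $\chi_L=\chi_T^0+R$. Equation~(\ref{ratio}) then gives
\begin{equation}
R=\frac{P-d\chi_L}{1-d}=0.25\pm0.03
\end{equation}
for each glass. The term $E$ supplies 40 to 50\% of this.

For GE-124 the remainder is $2(1-g)\delta+Q=0.13\pm0.06$. Since $Q\ge0$, Eq.~(\ref{delta}) bounds the mean of $\partial\alpha/\partial p_f$ between 400 and 1535~K:
\begin{equation}
\overline{\partial\alpha/\partial p_f}\le(1.2\pm0.6)\times10^{-6}\ \mathrm{K^{-1}\,GPa^{-1}} .
\label{cte}
\end{equation}

Conversely, suppose that hot compression does not lower the mean thermal expansion, so that $\delta\ge0$. This is the sign indicated by work on hot-compressed silica.\cite{Yang} Equation~(\ref{ratio}) then gives
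\begin{equation}
\chi_T^0(T_f)\le\frac{P-E}{d},
\label{upper}
\end{equation}
which contains no absolute intensity. For dry silica at 1535~K the bound is $6.9$. Its error is $\pm0.2$ from the slope, or $\pm0.6$ with the conservative error on $E$.

\section{Discussion}

Our first result is Eq.~(\ref{main}). Its elastic term has a simple origin. For $\eta=0$, Eq.~(\ref{stress}) gives a frozen-in pressure fluctuation $-Kg(e_0-\frac32e'_{zz})$. Thus $T_fg^2\Lambda_f$ is the scattering from regions that are compressed or stretched by their neighbors. It changes with Poisson's ratio even if every region has the same moduli and the same expansion. In silica at 300~K it makes up about a quarter of the frozen-in intensity. By Eq.~(\ref{floor}), no pattern of local thermal expansion can cancel it.

Equation~(\ref{slope}) also bears on the older disagreement over the slope of the glassy branch.\cite{Wendorff,Rathje,Roe} In general this slope is neither the phonon term nor a compressibility. It lies above or below the phonon term according to the sign of the bracket, which can be measured without any scattering intensity.

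Our second result concerns the compressibility of silica. The corrections in Table~\ref{t2} are 1 to 3\%, smaller than the experimental error bars. They remove a systematic bias and bring the methods of analysis into agreement. The decrease of about 8\% in $\chi_T^0$ between 1373 and 1773~K, found by Levelut \emph{et al.}, survives them. The bias is largest for measurements made only at room temperature. For $\delta\ge0$, Eq.~(\ref{Lab}) then overestimates $\chi_T^0$ by at least $E$, that is, by 0.13 to 0.16.

Our third result is the bound (\ref{upper}). With Laberge's formula, the scanning experiment contradicts itself: its slope gives $8.2$ for dry silica and its absolute intensity gives $5.85$. Equation~(\ref{main}) replaces the first number by an upper bound of $6.9$, which the second satisfies. The bound lies far below the value $10.5$ of Ref.~\onlinecite{Watanabe}. It is 2.4 standard deviations below the value $8.5\pm0.3$ of Ref.~\onlinecite{Bucaro}, using the conservative error. It does not exclude $7.3\pm0.6$.

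The comparison with experiment has limits. We have no independent values of $\delta$ and $Q$ for silica, so about half of the deviation in the scanning data is allowed by the theory but not predicted by it. The scanned glasses were cooled continuously and satisfy assumption (i) only approximately. Those scans also showed instrumental drifts of about 2\%,\cite{Bruning} whereas the deviation from Eq.~(\ref{Lab}) is about 4\% of the intensity. Finally, both studies extrapolate to $q=0$ from $q\ge0.2$~\AA$^{-1}$.

Two experiments would test the interpretation. The drift should be reversible on cycling well below the transition, unlike a drift caused by structural relaxation. Dilatometry of pressure-quenched silica should satisfy Eq.~(\ref{cte}). It would also supply $\delta$, and so turn Eq.~(\ref{slope}) into a complete prediction.

\section{Conclusion}

We have derived the long-wavelength scattering of a glass at any temperature and pressure at which it remains elastic and keeps its structure. The frozen-in intensity is not constant. Its first-order variation is given exactly by the elastic moduli and by the dependence of thermal expansion on formation pressure, and the rest is non-negative.

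For silica, the elastic term alone has the sign and size of the drift noticed by Levelut \emph{et al.} Their corrected compressibilities are $6.08\times10^{-11}$~Pa$^{-1}$ at 1373~K and $5.60\times10^{-11}$~Pa$^{-1}$ at 1773~K. Provided that hot compression does not lower the thermal expansion, the scanning data limit the compressibility at 1535~K to $(6.9\pm0.6)\times10^{-11}$~Pa$^{-1}$, independently of the intensity calibration.

\end{document}
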